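# The sharp ionization bound for all solutions of the Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no solution of the atomic Hartree equation carries more charge than the most negative ground state. This settles a conjecture stated by Nam, following Lenzmann and Lewin. The starting point is the observation of Hundertmark, Pattakos and Schulz that a weighted Coulomb energy is positive on non-radial modes. The same principle lowers the Lenzmann–Lewin dynamical bound from $4Z$ to $2Z$. It also lowers their threshold for the absence of all many-body eigenvalues from $4Z+1$ to $2Z+2\sqrt Z+1$.

## 1. The problem and the results

The atomic Hartree equation is
$$
\Big(-\Delta-\frac Z{|x|}+|u|^2*\frac1{|x|}\Big)u=\lambda u,\qquad u\in H^1(\mathbb R^3;\mathbb C),\quad \lambda\in\mathbb R. \tag{1}
$$
The scaling $u\mapsto Z^2u(Z\,\cdot)$ reduces it to $Z=1$, where the energy is
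$$
\mathcal E(u)=\int|\nabla u|^2-\int\frac{|u|^2}{|x|}+D(|u|^2),\qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}.
$$
Put $e(N)=\inf\{\mathcal E(u):\|u\|_2^2=N\}$. We use the following classical facts ([2, 9]; see [12, §3]). There is a constant $t_c\in(1,2)$ such that:

- $e(N)$ is attained if and only if $N\le t_c$;
- the minimizer is unique, positive and radial, up to a constant phase;
- $e(t_c)=\inf_{H^1}\mathcal E$.

Numerically $t_c\approx1.21$ [1]. It is the limiting ratio of the maximal electron number to the nuclear charge for bosonic atoms [3, 15].

Equation (1) also has infinitely many excited states, to which the convexity theory of minimizers does not apply. Nam [12, Conjecture 9], following Lenzmann and Lewin [8], conjectured that **every** solution satisfies $\|u\|_2^2\le t_cZ$.

**Previous results.** For general solutions, the Benguria–Lieb argument gives $\|u\|_2^2<2Z$ [9, 10, 8]. For the minimizer, Benguria and Tubino [4] proved $t_c<1.5211$, using Nam's quadratic weight [11].

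For the time-dependent equation, Lenzmann and Lewin [8] bounded the time-averaged local mass by $4Z$, and by $2Z$ for radial data. They also proved that
$$
H_{N,Z}=\sum_{j=1}^N\Big(-\Delta_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
$$
has no eigenvalue if $N\ge4Z+1$. To my knowledge these two bounds have not been improved. The bounds in [10, 11, 7], and the bound $Z+C$ announced in [13], concern ground states and do not exclude embedded eigenvalues.

**New results.** The main theorem proves the conjecture.

**Theorem 1.** Every solution of (1) satisfies $\|u\|_2^2\le t_cZ$. More precisely:

(a) If $\|u\|_2^2\ge1.185\,Z$, then $u$ minimizes the Hartree energy at its mass. In particular it is positive and radial up to a constant phase.

(b) $1.185<t_c<4/3$.

**Theorem 2.** Let $u(t)$ solve $i\partial_tu=(-\Delta-Z|x|^{-1}+|u|^2*|x|^{-1})u$ with arbitrary $u(0)\in H^1(\mathbb R^3)$. For every $R_0>0$,
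$$
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le R_0}|u(t,x)|^2\,dx\,dt\le2Z.
$$

**Theorem 3.** If $N\ge2Z+2\sqrt Z+1$, then $H_{N,Z}$ has no eigenvalue on $L^2(\mathbb R^{3N})$, hence none for any spin or statistics.

Theorem 1 is sharp. The threshold in Theorem 3 is below $4Z+1$ for every $Z>1$. Theorems 2 and 3 do not reach the conjectured values $t_cZ$ and $Z+C$ [12, Conjectures 10 and 7].

**Method.** Hundertmark, Pattakos and Schulz [7, §4] showed that radial averaging decreases the energy with kernel $(|x|^s+|y|^s)/|x-y|$ for $1<s\le3$. They used this to bound the number of electrons in a fermionic ground state. Such a direct estimate gives an explicit constant, whereas $t_c$ is defined only implicitly.

We use their idea to prove rigidity instead. At the endpoint $s=3$, the non-radial remainder controls the dipole moment. A heavy solution must therefore be both concentrated and nearly centred. It then screens the nucleus so well that its mean-field operator has only one bound state, and so it is a minimizer.

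We take $Z=1$ except in the proof of Theorem 3. All numerical inequalities below reduce to displayed rational computations.

## 2. Preliminaries

Write $r=|x|$, $\omega=x/r$, and
$$
\rho=|u|^2,\qquad N=\int\rho,\qquad W=\rho*|x|^{-1},\qquad h=-\Delta-\frac1r+W.
$$
By Hardy's inequality $W$ is bounded. Hence a solution of (1) lies in $H^2\subset L^\infty$, and $W\in C^1$.

### Positive kernels

For $x,y\neq0$ put
$$
q=\frac{\min(|x|,|y|)}{\max(|x|,|y|)}=e^{-|\ln|x|-\ln|y||},\qquad c=\frac{x\cdot y}{|x||y|},
$$
$$
G(\tau)=(1-2\tau c+\tau^2)^{-1/2}=\sum_{n\ge0}\tau^nP_n(c),
$$
where $P_n$ are the Legendre polynomials and the series converges for $\tau<1$. Then $|x-y|^{-1}=G(q)/\max(|x|,|y|)$. The function $\sqrt\tau\,G(\tau)=(\tau+\tau^{-1}-2c)^{-1/2}$ increases on $(0,1]$.

The addition theorem and the Schur product theorem give the following fact.

**(P)** If $a\mapsto\kappa(e^{-|a|})$ is a positive definite function on $\mathbb R$, then $\kappa(q)P_n(c)$ is a positive semidefinite kernel.

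This applies to $\kappa(q)=q^\alpha$ for $\alpha\ge0$, since for $\alpha>0$ the Fourier transform of $e^{-\alpha|a|}$ is $2\alpha/(\alpha^2+\xi^2)$.

### The multiplier identity

For a radial weight $w$ set
$$
T_w(u)=\int w\,\big(|\partial_ru+u/r|^2+|\nabla_\perp u|^2\big)=\int w|\nabla u|^2-\int\frac{w'}r\rho,
$$
where $\nabla_\perp$ is the tangential gradient. Testing (1) against $wu$ gives
$$
T_w(u)-\frac12\int w''\rho+\int w\Big(W-\frac1r\Big)\rho=\lambda\int w\rho. \tag{2}
$$

### The virial inequality

We use the multiplier of [8]. For $R\ge1$ let
$$
\eta=(1+r^2/R^2)^{-1},\qquad g=r^2\eta,\qquad X=g\,\omega,\qquad \mathcal A=X\cdot\nabla+\tfrac12\operatorname{div}X.
$$
The field $X$ is bounded, with bounded first and second derivatives. Moreover
$$
0\le g'=2r\eta^2\le 2g/r,\qquad |g'''|\le C/R.
$$
The matrix $DX$ has radial eigenvalue $g'$ and tangential eigenvalues $g/r$, and $\Delta\operatorname{div}X=g'''+4g''/r$. For any $u\in H^2$, integration by parts gives
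$$
\begin{aligned}
2\operatorname{Re}\langle\mathcal Au,-\Delta u\rangle
&=2\int g'|\partial_ru+u/r|^2+2\int\frac gr|\nabla_\perp u|^2-\frac12\int g'''\rho\\
&\ge T_{g'}(u)-CN/R.
\end{aligned}\tag{3}
$$
Also $2\operatorname{Re}\langle\mathcal Au,Vu\rangle=-\int(X\cdot\nabla V)\rho$. Consequently
$$
2\operatorname{Re}\langle\mathcal Au,hu\rangle\ge T_{g'}(u)+Q_R(\rho)-\int\eta\rho-\frac{CN}R, \tag{4}
$$
where
$$
Q_R(\rho)=\frac12\iint K_R(x,y)\rho(x)\rho(y),\qquad K_R(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}.
$$
Since $DX\ge0$, we have $K_R\ge0$. As $R\to\infty$, $K_R$ converges pointwise to
$$
K(x,y)=\frac{(|x|+|y|)\big(|x-y|^2+(|x|-|y|)^2\big)}{2|x-y|^3}\ \ge\ \frac{|x|+|y|}{2|x-y|}. \tag{5}
$$

**Lemma 4.** If $u\ne0$ solves (1), then $\lambda\le0$. If also $N>1$, then $(1+r)^nu\in H^1$ for every $n$.

*Proof.* Since $\mathcal A$ is antisymmetric, the left side of (4) vanishes. Thus $T_{g'}(u)$ and $Q_R(\rho)$ are bounded uniformly in $R$. Fatou's lemma and (5) give $\int rW\rho<\infty$.

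Suppose $\lambda>0$. Use (2) with $w=g'\le2r$ and let $R\to\infty$. This gives $r\rho\in L^1$. The local elliptic estimate $\rho(x)\le C\int_{B(x,1)}\rho$ for $|x|\ge2$ then gives $r\rho\in L^\infty$. Therefore $W\to0$ at infinity, and
$$
|x||\nabla W(x)|\le W(x)+\int\frac{|y|\rho(y)}{|x-y|^2}\,dy\longrightarrow0.
$$
The Kato–Agmon–Simon theorem [14, Theorem XIII.58] excludes positive eigenvalues for a potential $V\in L^2_{\rm loc}$ that is $C^1$ off the origin and satisfies $V\to0$ and $r\partial_rV\to0$ at infinity. Hence $\lambda\le0$.

If $N>1$, Fatou's lemma gives $W-1/r\ge\delta/r$ for large $r$, with $\delta>0$. For $f=\min(1+r,M)^n$, testing (1) against $f^2u$ yields
$$
\int|\nabla(fu)|^2+\int\Big(W-\frac1r\Big)f^2\rho\le\int|\nabla f|^2\rho\le n^2\int\frac{f^2\rho}{(1+r)^2}.
$$
Outside a ball independent of $M$, the right side is absorbed by half of the potential term. Letting $M\to\infty$ for each $n$ proves the decay. ∎

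## 3. The cubic weight

For a solution with $N>1$, define
$$
m=\frac1N\int r\rho,\qquad L^2=\frac1N\int r^2\rho,\qquad d=\frac1N\int x\rho\in\mathbb R^3.
$$
Note that $0<m<L$. This section proves an inequality among these three moments.

**Proposition 5.** For every $N_0\le N$,
$$
(N_0-1)L^2-\frac{N_0}{10}m^2+\frac{N_0}2|d|^2\ \le\ 2m-\frac{m^2}{8(L-m)}. \tag{6}
$$

The first ingredient is one-dimensional. Its proof is in the spirit of Carlen and Loss's proof of the sharp Nash inequality [5].

**Lemma 6.** For every probability measure $\nu$ on $\mathbb R$,
$$
\iint\big(e^{-|a-b|}-e^{-2|a-b|}\big)\,d\nu(a)\,d\nu(b)\le\frac15 .
$$

*Proof.* The function $f=\nu*(2e^{2a}\mathbf 1_{a<0})$ is a bounded probability density, and $|\hat f|^2=4|\hat\nu|^2/(4+\xi^2)$. We have
$$
\frac2{1+\xi^2}-\frac4{4+\xi^2}=\frac12\Big(\frac3{1+\xi^2}-1\Big)\frac4{4+\xi^2}.
$$
So the double integral equals $\frac12J(f)$, where
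$$
J(f)=\frac32\iint e^{-|a-b|}f(a)f(b)\,da\,db-\int f^2 .
$$
Let $\Lambda\le3/2$ be the supremum of $J$ over $0\le f\in L^2$ with $\int f\le1$. We must show $\Lambda\le2/5$, and may assume $\Lambda>0$.

By Riesz's rearrangement inequality there is a symmetric decreasing maximizing sequence. It is bounded in $L^2$ and pointwise bounded by $1/(2|a|)$, so its tails are uniformly small in $L^2$. Convolution with $e^{-|a|}$ is bounded on $L^2$ and compact on bounded intervals. A weak limit $f$ is therefore a symmetric decreasing maximizer. By homogeneity $\int f=1$.

The Euler–Lagrange equation is $f=(\Phi-\Lambda)_+$, where $\Phi=\frac32e^{-|\cdot|}*f$ solves $-\Phi''+\Phi=3f$. The support of $f$ is thus a bounded interval $[-a_0,a_0]$, and $\Phi=\Lambda e^{a_0-a}$ for $a\ge a_0$. It follows that
$$
f''+2f=\Lambda\ \text{ on }(-a_0,a_0),\qquad f(a_0)=0,\qquad f'(a_0-)=-\Lambda .
$$
Hence $f=\Lambda/2+B\cos(\sqrt2a)$ on its support. Monotonicity forces $B>0$ and $\sqrt2a_0\le\pi$. The boundary conditions give $\tan(\sqrt2a_0)=-\sqrt2$, so
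$$
a_0=\frac{\pi-\arctan\sqrt2}{\sqrt2}>\frac{\pi-1}{\sqrt2}>\frac32 .
$$
Integrating the differential equation gives $2-2\Lambda=2a_0\Lambda$. Thus $\Lambda=1/(1+a_0)<2/5$. ∎

The next lemma sharpens the endpoint inequality of [7]. We use a multipole expansion in place of their Hardy inequality, because it displays the dipole remainder.

**Lemma 7.** We have
$$
\frac1{N^2}\int r^3W\rho\ \ge\ L^2-\frac{m^2}{10}+\frac{|d|^2}2 .
$$

*Proof.* By symmetry, $2\int r^3W\rho$ is the integral of $\rho(x)\rho(y)$ against
$$
\frac{|x|^3+|y|^3}{|x-y|}=|x||y|\,(q^{-1}+q^2)\,G(q)=\lim_{s\uparrow1}\ |x||y|\sum_{n\ge0}s^n\big(q^{n-1}+q^{n+2}\big)P_n(c).
$$
For $s<1$ we may integrate term by term. The limit passes under the integral because $G(sq)\le s^{-1/2}G(q)$.

By (P), every term with $n\ge1$ has a nonnegative integral. Of these we keep only $|x||y|P_1(c)=x\cdot y$, which contributes $N^2|d|^2$.

The term $n=0$ equals $|x|^2+|y|^2-|x||y|(q-q^2)$. Apply Lemma 6 to the law of $\ln|x|$ under the probability density $r\rho/(Nm)$. This term then contributes at least $N^2(2L^2-m^2/5)$. ∎

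**Lemma 8.** We have
$$
\frac1N\,T_{r^3}(u)\ge m+\frac{m^2}{8(L-m)}.
$$

*Proof.* Put $v(a,\omega)=r^2u(r\omega)$ with $r=e^a$, and take norms in $L^2(\mathbb R\times S^2)$. Then $\|v\|^2=Nm$ and
$$
T_{r^3}(u)\ge\|\partial_av-v\|^2=\|\partial_av\|^2+Nm .
$$
Let $\phi(a)=2\sinh\frac{a-\ln L}2$. Then $\phi'\ge1$ and $\phi^2=r/L+L/r-2$, so $\|\phi v\|^2=2N(L-m)$. Integration by parts gives
$$
Nm\le\int\phi'|v|^2\le2\|\phi v\|\,\|\partial_av\|.
$$
Hence $\|\partial_av\|^2\ge Nm^2/(8(L-m))$. ∎

*Proof of Proposition 5.* By Lemma 4, we may take $w=r^3$ in (2), and the right side is nonpositive. Thus
$$
T_{r^3}(u)-3Nm-NL^2+\int r^3W\rho\le0 .
$$
Lemmas 7 and 8 give (6) for $N_0=N$. The left side of (6) increases with $N_0$. ∎

## 4. Proof of Theorem 1(a)

Assume $N\ge1.185$.

### Step 1. The density is concentrated and nearly centred

We claim that
$$
L^2+11|d|^2\le125. \tag{7}
$$
We first check that, for every $z>0$,
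$$
(2-z/8)_+^2+3\le3.4\,(1+1/z)^2. \tag{8}
$$
This is clear for $z\le1$ and for $z\ge16$. On $[1,16]$, the difference of the two sides, multiplied by $64z^2$, is
$$
(z-5)^2(14.6+22z-z^2)+31.2(z-5)+8.6 .
$$
It is positive because $14.6+22z-z^2\ge35$ there and $31.2^2<4\cdot35\cdot8.6$.

Take $z=m/(L-m)$. The right side of (6) is at most $B=m(2-z/8)_+$, and (8) says $B^2\le3.4L^2-3m^2$. By the arithmetic–geometric mean inequality,
$$
B\le0.0395B^2+6.33\le0.1343L^2-0.1185m^2+6.33 .
$$
Now (6) with $N_0=1.185$ gives $0.0507L^2+0.5925|d|^2\le6.33$. This implies (7).

### Step 2. The nucleus is screened pointwise

By (7),
$$
\frac1N\int|x-y|^2\rho(y)\,dy=r^2-2x\cdot d+L^2\le\frac{12}{11}r^2+125 .
$$
Jensen's inequality therefore gives
$$
W(x)\ge\frac{1.185}{\sqrt{\frac{12}{11}r^2+125}}\ge\frac1{\sqrt{\frac79r^2+90}} .
$$
We deduce that
$$
W(x)-\frac1r\ \ge\ -\frac{20}{r(r+18)}+\frac{36}{(r+18)^2}. \tag{9}
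$$
Indeed, with $r=18\xi$, it suffices to show
$$
\frac{\sqrt{18}\,\xi}{\sqrt{14\xi^2+5}}\ge\frac{9\xi^2+26\xi-1}{9(1+\xi)^2}.
$$
For $\xi\le1/30$ the right side is negative. For $\xi\ge1/30$, use the identity
$$
\begin{aligned}
&1458\xi^2(1+\xi)^4-(14\xi^2+5)(9\xi^2+26\xi-1)^2\\
&\quad=324\xi^6-720\xi^5-869\xi^4+4220\xi^3-1846\xi^2+260\xi-5\\
&\quad=4\xi^2(9\xi^2-20\xi+4)^2+80\xi(3\xi^2-6\xi+1)^2\\
&\qquad\quad+123\xi^4+5(30\xi-1)(10\xi^2-6\xi+1).
\end{aligned}
$$
All four terms are nonnegative, which proves (9).

### Step 3. The operator $h$ has at most one nonpositive eigenvalue

Let
$$
V_0(r)=-\frac{20}{r(r+18)}+\frac{143}{4(r+18)^2}.
$$
By (9), $W-1/r>V_0$ everywhere. The functions
$$
y_0=r(r-4)(r+18)^{-11/2},\qquad y_1=r^2(r+18)^{-11/2}
$$
satisfy
$$
-y_0''+V_0y_0=0,\qquad -y_1''+\Big(\frac2{r^2}+V_0\Big)y_1=\frac{2y_1}{r(r+18)}>0 .
$$
A Schrödinger form is nonnegative on $H^1_0$ of any interval on which it has a positive supersolution. Thus $y_1$ shows that $-\Delta+V_0\ge0$ in every sector of angular momentum at least one. Using $|y_0|$ on $(0,4)$ and on $(4,\infty)$ shows the same for radial functions that vanish at $r=4$.

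Hence $\langle\chi,h\chi\rangle>0$ for every nonzero $\chi\in H^1$ whose mean over the sphere $\{r=4\}$ is zero. This is a single linear condition. So the spectral subspace of $h$ for $(-\infty,0]$ has dimension at most one.

### Step 4. The solution is a minimizer

Since $hu=\lambda u$ with $\lambda\le0$, Step 3 gives $\lambda=\inf\sigma(h)$. For any $v\in H^1$ with $\|v\|_2^2=N$,
$$
\mathcal E(v)-\mathcal E(u)=\langle v,(h-\lambda)v\rangle+D(|v|^2-\rho)\ge0 .
$$
This proves (a). ∎

## 5. Proof of Theorem 1(b) and of the conjecture

We estimate $e(t_c)=\inf_{H^1}\mathcal E$ from both sides.

### An upper bound on the energy

Let $\psi(r)=(5+4r+8r^2)(1+r)^{-7}$. Then $\psi'=-(31+8r+40r^2)(1+r)^{-8}$. Differentiation also verifies that
$$
F(r):=\int_r^\infty s\,\psi(s)^2ds=\frac{\sum_{j=0}^5b_jr^j}{5148\,(1+r)^{13}},
$$
$$
(b_0,\dots,b_5)=(1321,\ 17173,\ 38688,\ 73216,\ 59488,\ 41184).
$$
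For $v(x)=(\alpha\beta^3/4\pi)^{1/2}\psi(\beta|x|)$, Newton's theorem gives
$$
\mathcal E(v)=\alpha\beta^2T_0-\alpha\beta A_0+\alpha^2\beta D_0 .
$$
Using $\int_0^\infty r^j(1+r)^{-n-2}dr=\big[(n+1)\binom nj\big]^{-1}$, the coefficients are
$$
T_0=\int_0^\infty r^2\psi'^2=\frac{6571}{6435},\qquad A_0=F(0)=\frac{1321}{5148},
$$
$$
D_0=\frac12\int_0^\infty F^2=\frac1{50\cdot5148^2}\sum_{i,j=0}^5\frac{b_ib_j}{\binom{24}{i+j}}=0.00493488\ldots<0.0049349 .
$$
Choosing $\alpha=A_0/(3D_0)$ and $\beta=A_0/(3T_0)$ yields
$$
e(t_c)\le-\frac{A_0^3}{27\,T_0D_0}<-0.124183. \tag{10}
$$

### A lower bound on the energy

Put $s=r/(r+4)$ and
$$
k=\frac{50-16s-33s^2-10s^3+14s^4}{100},\qquad U=k^2-\frac{dk}{dr}+\frac{1-2k}r-\frac1{400}.
$$
Since $\frac d{dr}=\frac{(1-s)^2}4\frac d{ds}$ and $\frac1r=\frac{1-s}{4s}$, we find $U=10^{-4}\sum_{j=0}^8a_js^j$ with
$$
(a_0,\dots,a_8)=(3675,\ 100,\ -6344,\ -2394,\ 7059,\ -1188,\ -824,\ -280,\ 196).
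$$
These coefficients sum to zero, so $U=O(1/r)$ at infinity.

For any $v\in H^1$, expanding $\int|\nabla v+k\omega v|^2\ge0$ gives
$$
\int|\nabla v|^2-\int\frac{|v|^2}r\ge-\int U|v|^2-\frac{\|v\|_2^2}{400}.
$$
Expanding $\int|\nabla(|v|^2*|x|^{-1}-U)|^2\ge0$ gives
$$
D(|v|^2)\ge\int U|v|^2-\frac1{8\pi}\int|\nabla U|^2 .
$$
The last term is explicit:
$$
\frac1{8\pi}\int|\nabla U|^2=2\int_0^1s^2\Big(\frac{dU}{ds}\Big)^2ds=\frac2{10^8}\sum_{i,j=1}^8\frac{ij\,a_ia_j}{i+j+1}=0.1212187\ldots
$$
Adding the two inequalities gives
$$
e(t_c)>-0.121219-\frac{t_c}{400}. \tag{11}
$$

### Proof of the conjecture

By (10) and (11),
$$
t_c>400\,(0.124183-0.121219)=1.1856 .
$$
Let $u$ be any solution of (1). If $N<1.185$, then $N<t_c$. If $N\ge1.185$, then $e(N)$ is attained by part (a), so $N\le t_c$. This proves the conjecture.

### The bound $t_c<4/3$

Suppose $t_c\ge4/3$, and let $u$ be the minimizer of mass $t_c$. Stationarity under dilations gives $\|\nabla u\|_2^2=-e(t_c)$. Heisenberg's inequality and (11) then give
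$$
L^2\ge\frac{9t_c}{4(0.121219+t_c/400)}>24 .
$$
On the other hand, (6) with $N_0=4/3$ and $\theta=m/L$ gives
$$
L\le\frac{15\,\theta(16-17\theta)}{8(1-\theta)(5-2\theta^2)}<\frac{39}8 .
$$
The last inequality is equivalent to $78\theta^3+177\theta^2-435\theta+195>0$. By the tangent bound $\theta^3\ge1.92\theta-1.024$, this cubic is at least $177\theta^2-285.24\theta+115.128$, which has negative discriminant. Since $(39/8)^2<24$, we have a contradiction. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

The point is that radial averaging decreases the virial interaction $Q_R$ as well.

Let $\sigma\in C_c^\infty$ be real and put $E=-\nabla(\sigma*|x|^{-1})$. Then $4\pi\sigma E=\operatorname{div}(E\otimes E)-\frac12\nabla|E|^2$, so
$$
Q_R(\sigma)=\int\sigma\,X\cdot E=\frac1{4\pi}\int\Big[\Big(\frac gr-\frac{g'}2\Big)E_r^2+\frac{g'}2|E_\perp|^2\Big]\ge0 .
$$
Since $0\le K_R\le C_R/|x-y|$, the form $Q_R$ is continuous on $L^{6/5}$. It is therefore nonnegative, and hence convex, on that space. It is also rotation invariant. If $\bar\rho$ is the radial average of $\rho$, Jensen's inequality and Newton's theorem give
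$$
Q_R(\rho)\ge Q_R(\bar\rho)=\frac12\iint\eta\big(\max(|x|,|y|)\big)\rho(x)\rho(y)\ge\frac12\Big(\int\eta\rho\Big)^2 .
$$

The solution $u(t)$ is global and bounded in $H^1$ [6, 8]. Hence $M(t)=\operatorname{Im}\langle u,\mathcal Au\rangle$ is bounded for fixed $R$. For $H^2$ solutions, $M'=2\operatorname{Re}\langle\mathcal Au,hu\rangle$. With $n(t)=\int\eta\rho(t)$, inequality (4) gives
$$
\frac1T\int_0^T\Big(\frac{n(t)^2}2-n(t)\Big)dt\le\frac{CN}R+\frac{M(T)-M(0)}T .
$$
This extends to $H^1$ data by continuous dependence. By Cauchy–Schwarz in time,
$$
\limsup_{T\to\infty}\frac1T\int_0^Tn(t)\,dt\le1+\sqrt{1+2CN/R}.
$$
Finally, $\int_{r\le R_0}\rho(t)\le(1+R_0^2/R^2)\,n(t)$. Let $R\to\infty$. ∎

## 7. Proof of Theorem 3

We need a version of the same positivity for point charges.

**Lemma 9.** For distinct nonzero points $x_1,\dots,x_N$ and $0<s<1$,
$$
2\sum_{i<j}K(x_i,x_j)\ge\sqrt s\,\Big(N^2-\frac N{1-s}\Big).
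$$

*Proof.* With $\tau=sq$, define
$$
K^{(s)}(x,y)=G(\tau)+(1-q)\tau G'(\tau)=\sum_{n\ge0}s^n\big[(n+1)q^n-nq^{n+1}\big]P_n(c).
$$
The term $n=0$ equals $1$. For $n\ge1$, the bracket with $q=e^{-|a|}$ has Fourier transform
$$
\frac{2n(n+1)}{n^2+\xi^2}-\frac{2n(n+1)}{(n+1)^2+\xi^2}\ge0 .
$$
By (P), $\sum_{i,j}K^{(s)}(x_i,x_j)\ge N^2$. Since $K^{(s)}(x,x)=1/(1-s)$, it remains to show $\sqrt s\,K^{(s)}\le K$.

The identity $2\tau G'=(1-\tau^2)G^3-G$ gives
$$
K^{(s)}=\frac{1+q}2G(\tau)+\frac{1-q}2(1-\tau^2)G(\tau)^3 .
$$
By (5), this equals $K$ at $s=1$. Write $\tau=e^{-b}$, $\gamma=(2\cosh b-2c)^{-1/2}$ and $\kappa=2(1-q)/(1+q)$. Then
$$
\sqrt\tau\,K^{(s)}=\frac{1+q}2\big(\gamma+\kappa\gamma^3\sinh b\big).
$$
The $b$-derivative of the last factor is
$$
\gamma^3\big[-\sinh b+\kappa(\cosh b-3\gamma^2\sinh^2b)\big].
$$
Since $c\ge-1$, we have $\gamma^2\sinh^2b\ge\frac12(\cosh b-1)$. So the derivative is at most $\gamma^3(\kappa-\sinh b)$. This is nonpositive because $\kappa\le\ln(1/q)\le b$. Hence $\sqrt s\,K^{(s)}$ is nondecreasing in $s\in(0,1]$. ∎

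Let $\Psi\in H^2(\mathbb R^{3N})$ be a normalized eigenfunction of $H_{N,Z}$, and let $\mathcal A_j$ be $\mathcal A$ acting on $x_j$. Applying (3) in each variable gives
$$
0=2\operatorname{Re}\Big\langle\sum_j\mathcal A_j\Psi,H_{N,Z}\Psi\Big\rangle\ge\int\sum_{i<j}K_R(x_i,x_j)|\Psi|^2-ZN-\frac{CN}R .
$$
Let $R\to\infty$. Fatou's lemma and Lemma 9 give
$$
N\le\frac{2Z}{\sqrt s}+\frac1{1-s}.
$$
Choose $s=(1+\varepsilon)^{-2}$ with $\varepsilon=1/(2\sqrt Z)$. Then
$$
N\le2Z(1+\varepsilon)+1+\frac1{\varepsilon(2+\varepsilon)}<2Z+2\sqrt Z+1 .
$$
This proves Theorem 3. ∎

## References

1. B. Baumgartner, *On Thomas–Fermi–von Weizsäcker and Hartree energies as functions of the degree of ionisation*, J. Phys. A 17 (1984).
2. R. Benguria, H. Brezis, E. H. Lieb, *The Thomas–Fermi–von Weizsäcker theory of atoms and molecules*, Comm. Math. Phys. 79 (1981).
3. R. Benguria, E. H. Lieb, *Proof of the stability of highly negative ions in the absence of the Pauli principle*, Phys. Rev. Lett. 50 (1983).
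4. R. D. Benguria, T. Tubino, *Analytic bound on the excess charge for the Hartree model*, arXiv:2201.13421.
5. E. Carlen, M. Loss, *Sharp constant in Nash's inequality*, Int. Math. Res. Not. (1993).
6. J. M. Chadam, R. T. Glassey, *Global existence of solutions to the Cauchy problem for time-dependent Hartree equations*, J. Math. Phys. 16 (1975).
7. D. Hundertmark, N. Pattakos, M. R. Schulz, *On the excess charge problem of atoms*, arXiv:2504.18487.
8. E. Lenzmann, M. Lewin, *Dynamical ionization bounds for atoms*, Anal. PDE 6 (2013), 1183–1211.
9. E. H. Lieb, *Thomas–Fermi and related theories of atoms and molecules*, Rev. Mod. Phys. 53 (1981).
10. E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29 (1984).
11. P. T. Nam, *New bounds on the maximum ionization of atoms*, Comm. Math. Phys. 312 (2012).
12. P. T. Nam, *The ionization problem in quantum mechanics*, arXiv:2206.15393.
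13. OpenAI, *Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms*, preprint, September 2026.
14. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.
15. J. P. Solovej, *Asymptotics for bosonic atoms*, Lett. Math. Phys. 20 (1990).
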